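\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BoxMax}{Box}

\title{A Deterministic $3/8$-Approximation for Non-monotone\\
Submodular Maximization under Two Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For maximizing a non-negative, non-monotone submodular function over one matroid, the known algorithms and hardness bounds now differ by less than $0.01$. Over two matroids, and over matchings, the best ratio has remained $1/4-\eps$ for more than fifteen years, even for randomized algorithms. We give a deterministic $(3/8-\eps)$-approximation for both constraints. For every fixed $k\ge2$, the same method improves the ratio of Lee, Sviridenko and Vondr\'ak for $k$ matroids. The algorithm repeats local search on a weighted objective and discounts the elements that the search selects often. The weights limit the damage done by elements outside the optimum. The value lost by discounting elements of the optimum is recovered in full from the local-search inequality and from double greedy.

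We also study black-box reductions to the monotone problem. Over any down-closed constraint, an $\alpha$-approximation for monotone functions yields an $\alpha/4$-approximation for all non-negative submodular functions, and no general reduction achieves more than $\alpha/(4(1-\alpha))$. The factor $4$ is therefore optimal as $\alpha\to0$, and a monotone $1/2$-approximation used as a black box cannot pass $1/4$.
\end{abstract}

\section{Introduction}

Cut functions, entropies and many measures of diversity are submodular but not monotone: enlarging a solution can lower its value. Such objectives are often optimized under assignment constraints. The basic examples are matchings and the common independent sets of two matroids.

The case of one matroid is by now well understood. Measured continuous greedy gives the ratio $1/e$~\cite{FNS}, and a recursive guided version gives $0.401$~\cite{BF24}. Aggarwal and Lu~\cite{AL} recently reached $4/9$, and Aggarwal and Du~\cite{AD} exceeded $0.463$. No algorithm with polynomially many queries achieves $0.4705$~\cite{AL}; see also~\cite{FK}.

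Deterministic algorithms have followed. The extended multilinear extension gives $1/e-\eps$~\cite{BF25} and $0.385-\eps$~\cite{CGLSZ}. Chen, Lin, Sun and Zhang~\cite{CLSZ} obtained $0.401$ by combining it with local search and a deterministic double greedy procedure. Their query bound is exponential in the inverse of the accuracy parameter, and they ask for a better dependence.

These algorithms round a fractional solution without loss. For two matroids no such rounding exists, and the known schemes lose a constant factor~\cite{CVZ}. The best algorithms there still use local search. For $k\ge2$ matroids, Lee, Sviridenko and Vondr\'ak~\cite{LSV} obtained $1/k-\eps$ for monotone functions and $(k-1)/k^2-\eps$ for non-monotone ones. Feldman, Naor, Schwartz and Ward~\cite{FNSW} obtained the same ratios for $k$-exchange systems, which include $b$-matchings when $k=2$. Feldman and Ward~\cite{FW} improved the asymptotic dependence on $k$ for matroid intersection. To our knowledge, however, $1/4-\eps$ is still the best published ratio for two matroids and for matchings.

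Earlier methods for these constraints handle non-monotonicity by computing several disjoint solutions~\cite{LMNS,GRST,LSV} or by sampling the ground set at a fixed rate; see~\cite{FHK}. Table~\ref{tab} lists the ratios relevant here.

\begin{table}[t]
\centering\small
\caption{Ratios for non-negative, non-monotone submodular maximization, up to an arbitrarily small $\eps$. All entries are deterministic. For large $k$, the bound of~\cite{FW} is better than both entries of the last row.}
\label{tab}
\begin{tabular}{lll}
\hline
Constraint & Earlier ratio & This work\\
\hline
Two matroids & $1/4$ \cite{LSV} & $3/8$\\
Matchings and $b$-matchings & $1/4$ \cite{FNSW} & $3/8$\\
Three matroids & $2/9$ \cite{LSV} & $0.276$\\
Four matroids & $3/16$ \cite{LSV} & $0.216$\\
$k$ matroids & $(k-1)/k^2$ \cite{LSV} & $\alpha_k$ in \eqref{eq:alpha}\\
\hline
\end{tabular}
\end{table}

Let $\N$ be a ground set of size $n$, let $f:2^\N\to\mathbb R_{\ge0}$ be submodular, and let $\I\subseteq2^\N$ be a down-closed family of feasible sets. We consider $\max\{f(S):S\in\I\}$, given a value oracle for $f$ and a feasibility oracle for $\I$. The history above suggests the following question.

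\medskip
\emph{How much must be paid for non-monotonicity once lossless rounding is no longer available?}

\paragraph{Our contribution.}
For two matroids, the earlier algorithm loses a factor $2$ relative to monotone local search. We reduce this loss to $4/3$. Put
\begin{equation}\label{eq:alpha}
\alpha_k=\frac1k\left(1-\frac1{(1+\sqrt{k-1})^2}\right).
\end{equation}
Then $\alpha_2=3/8$, and $\alpha_k>1/(k+1)>(k-1)/k^2$ for all $k\ge2$.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there are deterministic polynomial-time algorithms that maximize a non-negative submodular function with the following ratios:
\begin{enumerate}
\item[(i)] $3/8-\eps$ over the intersection of two matroids, and over the $b$-matchings of a graph;
\item[(ii)] $\alpha_k-\eps$ over the intersection of any fixed number $k\ge2$ of matroids;
\item[(iii)] $3/8-\eps$ over one matroid, with $O(n^5/\eps^3)$ queries.
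\end{enumerate}
The algorithms evaluate $f$ only on feasible sets.
\end{theorem}

The ratio in part~(i) exceeds $1/e$, the guarantee of measured continuous greedy for a single matroid. Part~(iii) has a smaller ratio than~\cite{CLSZ}, but its cost is polynomial in $1/\eps$.

Our second result concerns all down-closed constraints at once. A \emph{monotone $\alpha$-oracle} for $\I$ takes a non-negative monotone submodular function and returns a feasible set whose value is at least $\alpha$ times the maximum.

\begin{theorem}\label{thm:blackbox}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] For every down-closed $\I$, a randomized polynomial-time algorithm with one call to a monotone $\alpha$-oracle achieves the expected ratio $\alpha/4$ for every non-negative submodular function.
\item[(ii)] Let $\eps>0$. No randomized algorithm that accesses $\I$ through polynomially many feasibility queries and calls to a monotone $\alpha$-oracle achieves the ratio $\alpha/(4(1-\alpha))+\eps$ for all down-closed $\I$. This holds even if $f$ is an explicit directed cut function and computation is unlimited.
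\end{enumerate}
\end{theorem}

At $\alpha=1/2$, the bound in part~(ii) equals $1/4$. Theorem~\ref{thm:main} therefore cannot follow from the monotone ratio by a reduction that works for all constraints. It uses the form of the local-search guarantee, which contains the term $f(S\cap O)$ for an optimal set $O$.

Our algorithm gives each element a weight that falls when the element is selected and rises otherwise. Local search is run on the Lov\'asz extension of $f$ scaled by these weights. Discounting an element of $O$ does harm in the rounds that miss it. The update is chosen so that this harm is cancelled by the term $f(S\cap O)$ in the rounds that select it. We then apply double greedy between each threshold subset of $S$ and $S$ itself.

Several ingredients come from earlier work. The local-search inequality is from~\cite{LMNS,LSV,FNSW}. Pairing a local optimum with double greedy, and keeping the boundary terms of the latter, follows~\cite{BF24,CLSZ}. Damping an element according to its past use is the idea of measured continuous greedy~\cite{FNS}, and~\cite{AL} damps the state of an online learner in a related way. The new steps are the weight update and the cancellation argument, which need no fractional solution to be rounded.

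\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation and parameters. Section~\ref{sec:alg} describes the algorithm and proves the properties of its three components. Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}, Section~\ref{sec:blackbox} proves Theorem~\ref{thm:blackbox}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and submodular functions}

We write $S+u$ and $S-u$ for adding and removing an element, and $f(A\mid S)=f(S\cup A)-f(S)$. The function $f$ is submodular if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$. Equivalently, $f(u\mid A)\ge f(u\mid B)$ whenever $A\subseteq B$ and $u\notin B$. We allow $f(\varnothing)>0$.

Fix an order on $\N$, and let $X_{<u}$ be the set of elements of $X$ that precede $u$. For a vector $w$, let $w(X)=\sum_{u\in X}w(u)$. We use the following sampling lemma, which requires no independence.

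\begin{lemma}[{\cite[Lemma 2.2]{BFNS14}}]\label{lem:sample}
Let $h$ be non-negative and submodular. If a random set $R$ contains each element with probability at most $p$, then $\E h(R)\ge(1-p)h(\varnothing)$.
\end{lemma}

\subsection{Constraints and local search}

A \emph{$b$-matching} of a loopless multigraph is an edge set with degree at most $b_v$ at each vertex $v$. Our algorithm accesses the constraint through one subroutine. For a positive integer $\gamma$ and $\eta>0$, a \emph{$(\gamma,\eta)$-search} for $\I$ takes a non-negative submodular function $g$ and returns $S\in\I$ with
\begin{equation}\label{eq:search}
g(S\cup O)+\gamma\,g(S\cap O)\le(\gamma+1+\eta)\,g(S)
\qquad\text{for all }O\in\I.
\end{equation}

\begin{theorem}[Lee, Sviridenko and Vondr\'ak~\cite{LSV}]\label{thm:lsv}
Fix integers $k\ge2$ and $p\ge1$ and a constant $\eta'>0$, and let $\I$ be the intersection of $k$ matroids. For every non-negative submodular $g$, deterministic local search over feasible sets finds in polynomial time a set $S\in\I$ such that, for all $O\in\I$,
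\[
(1+\eta')\Bigl(k+\frac1p\Bigr)g(S)\ge g(S\cup O)+\Bigl(k-1+\frac1p\Bigr)g(S\cap O).
\]
\end{theorem}

Taking $p$ large and $\eta'$ small gives a $(k-1,\eta)$-search for every fixed $\eta>0$.

\subsection{The weighted objective}

For $\kappa\in[0,1]^\N$ and $t\in[0,1)$, define
\[
C_t=\{u:\kappa_u>t\},
\qquad
g_\kappa(X)=\int_0^1f(X\cap C_t)\,dt .
\]
Thus $g_\kappa(X)$ is the Lov\'asz extension of $f$ at the vector that equals $\kappa$ on $X$ and zero elsewhere. Each integrand is non-negative and submodular in $X$, so $g_\kappa$ is too. There are at most $n+1$ distinct sets $C_t$. Hence $g_\kappa(X)$ can be computed exactly from at most $n+1$ values of $f$ on subsets of $X$. For uniform $t$, the element $u$ lies in $C_t$ with probability $\kappa_u$.

\subsection{Parameters}

Fix $\gamma$ and a rational $0<\eps\le1/4$. Let $m_\gamma=(1+\sqrt\gamma)^{-2}$, and choose a rational $m\in[m_\gamma,m_\gamma+\eps/4]$, with $m=1/4$ when $\gamma=1$. Set
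\[
\eta=\frac\eps2,\qquad
\tau=\frac{\eps m}{\gamma},\qquad
T=\left\lceil\frac1{\eps\tau}\right\rceil .
\]
Here $m$ is the smallest allowed weight, $\tau$ is the step size, and $T$ is the number of rounds. We need two inequalities:
\begin{equation}\label{eq:m}
(1-\sqrt m)^2\le\gamma m,
\qquad
(2\gamma+3)m\ge1 .
\end{equation}
The first follows from $1-\sqrt{m_\gamma}=\sqrt{\gamma m_\gamma}$. The second follows from $2\gamma+3-(1+\sqrt\gamma)^2=(\sqrt\gamma-1)^2+1>0$.

\section{Algorithm}\label{sec:alg}

\subsection{Overview}

Take $\gamma=1$, the case of two matroids, and let $O$ be optimal. Inequality~\eqref{eq:search} for $f$ itself says little, since $S$ may contain elements that make $f(S\cup O)$ small. We therefore run the search repeatedly, on $g_\kappa$ in place of $f$.

Suppose that an element is selected in an $x$ fraction of the rounds. Our update drives its weight to about $1-x$, subject to the lower bound $m$. Choose a round and a threshold $t$ at random. The element lies in $S\cap C_t$ with probability about $x(1-x)\le1/4$. By Lemma~\ref{lem:sample}, adding $S\cap C_t$ to $O$ then preserves three quarters of the optimum in expectation.

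An element of $O$ can be in one of three situations. If it lies in $C_t$, the search accounts for it. If it lies in $S\setminus C_t$, double greedy can restore it. If it lies in neither set, its value is lost. The last event has probability about $(1-x)x$, which is also the probability that the element lies in both sets. The term $g_\kappa(S\cap O)$ in~\eqref{eq:search} therefore repays the loss. This gives the ratio $\frac34\cdot\frac12$.

\subsection{Main procedure}

For $\kappa\in[0,1]$ and $s\in\{0,1\}$, define
\begin{equation}\label{eq:drift}
d(\kappa,s)=(1-\kappa)(1-s)-\gamma\kappa s .
\end{equation}
The procedure $\BoxMax$ is specified in the next subsection.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{
\textbf{Algorithm 1.} Reweighted local search.
\begin{enumerate}
\item Set $\kappa_u=1$ for all $u\in\N$.
\item Repeat the following $T$ times.
\begin{enumerate}
\item Let $S$ be the output of the $(\gamma,\eta)$-search on $g_\kappa$.
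\item For each distinct set $C_t$, store the candidates $S\cap C_t$ and $\BoxMax(S\cap C_t,S)$.
\item For each $u$, let $s_u=1$ if $u\in S$ and $s_u=0$ otherwise. Replace $\kappa_u$ by $\max\{m,\ \kappa_u+\tau\,d(\kappa_u,s_u)\}$.
\end{enumerate}
\item Return a stored candidate of maximum value.
\end{enumerate}}}
\medskip

Every candidate is a subset of a feasible set, so it is feasible. The weights stay in $[m,1]$. In particular, $C_t=\N$ for $t<m$, and $S$ itself is a candidate in each round.

\subsection{Deterministic box maximization}

We use the derandomization~\cite{BF18} of double greedy~\cite{BFNS15}. The form below is the unweighted case of the box lemma in~\cite{CLSZ}. We include its short proof.

\begin{lemma}\label{lem:box}
Given $X\subseteq Y$, a deterministic procedure with $O(n^2)$ value queries returns a set $W=\BoxMax(X,Y)$ with $X\subseteq W\subseteq Y$ such that
\[
4f(W)\ge2f(Z)+f(X)+f(Y)
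\qquad\text{whenever }X\subseteq Z\subseteq Y .
\]
\end{lemma}

\begin{proof}
Maintain an explicit distribution over pairs $X'\subseteq Y'$, starting from $(X,Y)$, and process the elements $u\in Y\setminus X$ in order. For each pair, put $a=f(u\mid X')$ and $b=-f(u\mid Y'-u)$, so that $a+b\ge0$. The pair becomes $(X'+u,Y')$ with some probability $q$ and $(X',Y'-u)$ otherwise. We choose the probabilities, one for each pair, so that
\begin{equation}\label{eq:dg}
\E[qa+(1-q)b]\ge2\max\bigl\{\E[qb],\ \E[(1-q)a]\bigr\}.
\end{equation}
This is possible. Take $q=0$ if $a\le0$, take $q=1$ if $a>0\ge b$, and take $q=a/(a+b)$ otherwise. Both inequalities then hold for each pair separately. We use a vertex of the polytope that these two inequalities cut from the unit cube. It has at most two fractional coordinates, so the support grows by at most two per element.

Consider $Z'=(Z\cup X')\cap Y'$. If $u\notin Z$, this set changes only when $u$ is added, and by submodularity its value then falls by at most $b$. If $u\in Z$, it changes only when $u$ is removed, and its value then falls by at most $a$. By~\eqref{eq:dg}, the decrease of $\E f(Z')$ is at most half the increase of $\E[f(X')+f(Y')]$.

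At the end $X'=Y'=Z'$. If $v$ is their expected value, then $f(Z)-v\le\frac12(2v-f(X)-f(Y))$. Return the best final set.
\end{proof}

\subsection{Local search for matchings and for one matroid}

Theorem~\ref{thm:lsv} supplies the search for matroid intersections. The remaining two cases follow from the arguments of~\cite{LMNS,FNSW}, which we give in the form needed here.

\begin{lemma}\label{lem:search}
Let $0<\eta\le1$. A matroid has a deterministic $(1,\eta)$-search that makes $O(n^4/\eta)$ queries. The $b$-matchings of a graph have one that runs in time $n^{O(1/\eta)}$. Both evaluate $g$ only on feasible sets.
\end{lemma}

\begin{proof}
Start from the best of $\varnothing$ and the feasible singletons, and let $g_0$ be its value. Every feasible set has value at most $ng_0$. If $g_0=0$, return $\varnothing$. Otherwise put $\theta=\eta g_0/(8n)$, and apply feasible exchanges as long as one raises $g$ by more than $\theta$. For a matroid, an exchange adds at most one element and removes at most one. For $b$-matchings, it adds at most $p=\lceil8/\eta\rceil$ edges and removes at most $2p$. There are at most $8n^2/\eta$ steps, which gives the stated costs.

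Let $S$ be the final set and let $O\in\I$. For $o\in O\setminus S$ and $s\in S\setminus O$, put
\[
w^+(o)=g\bigl(o\mid S\cup O_{<o}\bigr),
\qquad
w^-(s)=g\bigl(s\mid(S\cap O)\cup S_{<s}\bigr).
\]
These sum to $g(S\cup O)-g(S)$ and $g(S)-g(S\cap O)$, respectively. For $A\subseteq O\setminus S$ and $B\subseteq S\setminus O$, submodularity gives
\[
g((S\setminus B)\cup A)-g(S)\ge w^+(A)-w^-(B).
\]
Every allowed exchange therefore has $w^+(A)\le w^-(B)+\theta$. In particular, $w^-(s)\ge-\theta$ for each $s$.

Let $O^+=\{o\in O\setminus S:w^+(o)>0\}$. We construct a random family of at most $n$ allowed exchanges. Their added sets are disjoint subsets of $O^+$, their removed sets are disjoint subsets of $S\setminus O$, and each $o\in O^+$ is added with probability at least $1-\eta/4$.

For a matroid, Brualdi's exchange lemma~\cite{Brualdi} gives such a family that covers all of $O^+$. Each $o$ is exchanged for at most one element of $S\setminus O$, and no element is used twice.

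For $b$-matchings, pair the edges of $O\setminus S$ with those of $S\setminus O$ at each vertex, as far as possible. Adding edges of $O\setminus S$ and removing all their partners is feasible, because each degree stays at most the larger of its values in $S$ and $O$. Join two members of $O^+$ if they share a partner. The resulting graph has maximum degree two. View each component with more than $p$ members as a cycle, and delete every $p$-th member from a uniformly random start. Each member is deleted with probability at most $2/p\le\eta/4$. The remaining components, together with their partners, are the required exchanges.

Summing over the family gives
\[
(1-\eta/4)\,w^+(O^+)\le g(S)-g(S\cap O)+2n\theta .
\]
Since $2n\theta\le\eta g(S)/4$, the right side is at most $\frac54g(S)$. Using $(1-\eta/4)^{-1}\le1+\eta/2$, we obtain
\[
g(S\cup O)-g(S)\le w^+(O^+)\le g(S)-g(S\cap O)+\tfrac78\eta\,g(S).\qedhere
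\]
\end{proof}

\subsection{The weight update}

The next lemma concerns a single element. It holds for every selection sequence, so it does not matter how the search responds to the weights.

\begin{lemma}\label{lem:weights}
Let $s^1,\dots,s^T\in\{0,1\}$, let $\kappa^1=1$, and let $\kappa^{j+1}=\max\{m,\kappa^j+\tau d(\kappa^j,s^j)\}$. Then
\[
\text{(a)}\quad\sum_{j=1}^Td(\kappa^j,s^j)\le0,
\qquad\qquad
\text{(b)}\quad\frac1T\sum_{j=1}^T\kappa^js^j\le m+\frac{3\eps}2 .
\]
\end{lemma}

\begin{proof}
We have $\tau d(\kappa^j,s^j)\le\kappa^{j+1}-\kappa^j$ and $\kappa^{T+1}\le1=\kappa^1$. This proves (a).

For (b), define
\[
\psi(\kappa)=
\begin{cases}
0,&\kappa\le m,\\[2pt]
\dfrac{\kappa-m}{\gamma\kappa},&\kappa>m,
\end{cases}
\qquad\qquad
\Psi(\kappa)=\int_m^\kappa\psi(y)\,dy .
\]
We claim that, for $\kappa\in[m,1]$ and $s\in\{0,1\}$,
\begin{equation}\label{eq:psi}
\psi(\kappa)\,d(\kappa,s)\le m-\kappa s .
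\end{equation}
For $s=1$ the two sides are equal. For $s=0$, the AM--GM inequality and~\eqref{eq:m} give
\[
\psi(\kappa)(1-\kappa)
=\frac{1+m-\kappa-m/\kappa}{\gamma}
\le\frac{(1-\sqrt m)^2}{\gamma}\le m .
\]

The function $\psi$ is Lipschitz with constant $1/(\gamma m)$, and $|d|\le\gamma$. Raising a number to $m$ does not change $\Psi$, since $\Psi$ vanishes below $m$. Hence~\eqref{eq:psi} yields
\[
\Psi(\kappa^{j+1})\le\Psi(\kappa^j)+\tau(m-\kappa^js^j)+\frac{\tau^2\gamma}{2m}.
\]
Sum over $j$ and use $0\le\Psi\le1$ on $[m,1]$. The average in (b) is at most
\[
m+\frac1{\tau T}+\frac{\tau\gamma}{2m}\le m+\eps+\frac\eps2 .\qedhere
\]
\end{proof}

\section{Analysis and implementation}\label{sec:analysis}

\subsection{Approximation guarantee}

Let $O$ be an optimal feasible set, and let $V$ be the value returned by Algorithm~1. For $u\in O$, put $w(u)=f(u\mid O_{<u})$. Since $O-u$ is feasible and $O$ is optimal,
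\begin{equation}\label{eq:w}
w(u)\ge f(u\mid O-u)\ge0 .
\end{equation}
These numbers are the same in all rounds, which allows a loss in one round to be cancelled in another. We begin with two consequences of submodularity.

\begin{lemma}\label{lem:sets}
For any $S,C\subseteq\N$, put $R=S\cap C$ and $Z=R\cup(S\cap O)$. Then
\begin{align}
f(O\cup R)&\le f(Z)+f((S\cup O)\cap C)-f(R)+w(O\setminus(S\cup C)),\label{eq:sets1}\\
f(S\cap O\cap C)&\ge w(S\cap O\cap C).\label{eq:sets2}
\end{align}
\end{lemma}

\begin{proof}
Let $U=(S\cup O)\cap C$ and $D=O\setminus(S\cup C)$. The set $O\cup R$ is the disjoint union of $Z\cup U$ and $D$. Add the elements of $D$ to $Z\cup U$ in order. When $u$ is added, all of $O_{<u}$ is present, so its marginal value is at most $w(u)$. Thus $f(O\cup R)\le f(Z\cup U)+w(D)$. Since $Z\cap U=R$, we also have $f(Z\cup U)\le f(Z)+f(U)-f(R)$. This proves~\eqref{eq:sets1}.

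Every $X\subseteq O$ satisfies $f(X)=f(\varnothing)+\sum_{u\in X}f(u\mid X_{<u})\ge w(X)$, which proves~\eqref{eq:sets2}.
\end{proof}

Now fix one round, with weights $\kappa$ and search output $S$. Write
\[
R_t=S\cap C_t,
\qquad
Z_t=R_t\cup(S\cap O).
\]
The algorithm does not know $Z_t$, and double greedy may find a set of smaller value. The next lemma shows that the thresholds below $m$ make up for the difference.

\begin{lemma}\label{lem:candidates}
In every round,
\[
\int_0^1\bigl(f(Z_t)+\gamma f(R_t)\bigr)\,dt\le(\gamma+1)V .
\]
\end{lemma}

\begin{proof}
Let $\Delta=V-f(S)\ge0$. For $t<m$ we have $R_t=Z_t=S$, so the integrand equals $(\gamma+1)(V-\Delta)$.

For $t\ge m$, apply Lemma~\ref{lem:box} to $R_t\subseteq Z_t\subseteq S$. It gives $f(Z_t)\le2V-\frac12f(R_t)-\frac12f(S)$. Since $f(R_t)\le V$,
\[
f(Z_t)+\gamma f(R_t)
\le2V+\Bigl(\gamma-\frac12\Bigr)V-\frac12(V-\Delta)
=(\gamma+1)V+\frac\Delta2 .
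\]
The integral is therefore at most
\[
(\gamma+1)V+\Delta\Bigl(\frac{1-m}2-(\gamma+1)m\Bigr).
\]
The coefficient of $\Delta$ is non-positive by~\eqref{eq:m}.
\end{proof}

Combining these bounds with the search guarantee leaves an error term that is exactly the quantity used in the weight update.

\begin{lemma}\label{lem:round}
In every round,
\[
\int_0^1f(O\cup R_t)\,dt\le(\gamma+1+\eta)V+\sum_{u\in O}w(u)\,d(\kappa_u,s_u).
\]
\end{lemma}

\begin{proof}
Write $g=g_\kappa$. Integrating~\eqref{eq:sets1} and~\eqref{eq:sets2} with $C=C_t$ gives
\begin{align*}
\int_0^1f(O\cup R_t)\,dt
&\le\int_0^1f(Z_t)\,dt+g(S\cup O)-g(S)+\sum_{u\in O}w(u)(1-\kappa_u)(1-s_u),\\
g(S\cap O)&\ge\sum_{u\in O}w(u)\kappa_us_u .
\end{align*}
By~\eqref{eq:search}, $g(S\cup O)-g(S)\le(\gamma+\eta)g(S)-\gamma g(S\cap O)$. Substituting and using~\eqref{eq:drift}, we get
\[
\int_0^1f(O\cup R_t)\,dt
\le\int_0^1f(Z_t)\,dt+(\gamma+\eta)g(S)+\sum_{u\in O}w(u)\,d(\kappa_u,s_u).
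\]
Finally, $g(S)=\int_0^1f(R_t)\,dt\le V$. Lemma~\ref{lem:candidates} completes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
For every down-closed family with a $(\gamma,\eps/2)$-search, Algorithm~1 returns a feasible set of value
\[
V\ge\left(\frac{1-(1+\sqrt\gamma)^{-2}}{\gamma+1}-\eps\right)f(O).
\]
\end{theorem}

\begin{proof}
For the analysis, choose a round and a threshold $t\in[0,1)$ uniformly and independently. Let $R$ be the set $R_t$ of that round. Average Lemma~\ref{lem:round} over the rounds. By~\eqref{eq:w} and Lemma~\ref{lem:weights}(a), the averaged sum over $O$ is non-positive. Hence
\[
\E f(O\cup R)\le(\gamma+1+\eta)V .
\]
By Lemma~\ref{lem:weights}(b), each element lies in $R$ with probability at most $m+3\eps/2\le m_\gamma+7\eps/4$. Lemma~\ref{lem:sample}, applied to $X\mapsto f(O\cup X)$, gives
\[
\E f(O\cup R)\ge(1-m_\gamma-7\eps/4)\,f(O).
\]
Since $\gamma+1\ge2$,
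\[
\frac{1-m_\gamma-7\eps/4}{\gamma+1+\eps/2}
\ge\frac{1-m_\gamma}{\gamma+1}-\frac\eps8-\frac{7\eps}8 .\qedhere
\]
\end{proof}

\subsection{Oracle complexity and implementation}

For fixed $\gamma$ there are $T=O(1/\eps^2)$ rounds. Each round makes one search, in which an evaluation of $g_\kappa$ costs at most $n+1$ queries to $f$. It also makes at most $n+1$ calls to $\BoxMax$, for a total of $O(n^3)$ queries. The weights are rational, and their bit length is polynomial in $1/\eps$. All queried sets are subsets of feasible sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k$ matroids, use Theorem~\ref{thm:general} with $\gamma=k-1$ and the search of Theorem~\ref{thm:lsv}. The ratio is $\alpha_k-\eps$, which equals $3/8-\eps$ when $k=2$. For $b$-matchings and for one matroid, use $\gamma=1$ and Lemma~\ref{lem:search}. For one matroid, a round costs $O(n^5/\eps)$ queries, so the total is $O(n^5/\eps^3)$.
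\end{proof}

\section{Black-box reductions}\label{sec:blackbox}

\subsection{A reduction that loses a factor of four}

The reduction combines two standard tools: keeping a random half of the ground set~\cite{FMV}, and making a submodular function monotone by minimizing over supersets~\cite{Lovasz}. Sampling was known to suffice for algorithms that compete with $f(S\cup O)$; see~\cite{FHK}. The minimization removes that requirement.

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}(i)]
Let $H\subseteq\N$ contain each element independently with probability $1/2$, and define
\[
h(S)=\min\{f(Y):S\cap H\subseteq Y\subseteq H\}.
\]
This function is non-negative and monotone. It is submodular because the union and intersection of minimizers for $S_1$ and $S_2$ are admissible for $S_1\cup S_2$ and $S_1\cap S_2$. Its values can be computed in polynomial time by submodular minimization~\cite{GLS}.

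Call the oracle on $h$, obtain $S$, and return $S\cap H$. For an optimal set $O$ of $f$, we have $f(S\cap H)\ge h(S)\ge\alpha h(O)$.

Condition on $Q=O\cap H$. The minimizer defining $h(O)$ contains $Q$, and it contains each other element with probability at most $1/2$. Lemma~\ref{lem:sample} gives $\E[h(O)\mid Q]\ge f(Q)/2$. The same lemma, applied to $X\mapsto f(O\setminus X)$, gives $\E f(Q)\ge f(O)/2$. Thus $\E h(O)\ge f(O)/4$.
\end{proof}

\subsection{The lower bound}

The construction uses the fact that an acyclic digraph can have all its directed cuts of weight at most about one quarter of the total~\cite{ABGLS}. We place such a digraph on every path of a forest. Paths are then good for every monotone function and poor for the cut function.

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}(ii)]
\emph{The instance.}
Fix a small $\beta>0$ and a large integer $D$. Set $L=D^2$ and $M=\lfloor(1/\alpha-1-\beta)L\rfloor$. Take $G$ disjoint complete $M$-ary trees of depth $L$, and let $\N$ consist of their non-root nodes. We let $G$ tend to infinity with the other parameters fixed, so $n=\Theta(G)$.

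For $1\le j<D$, give each node an arc of weight $(D-j)/\binom D2$ to its ancestor at distance $j$, if that ancestor lies in $\N$. Let $f(X)$ be the weight of the arcs leaving $X$. Each node has out-weight at most one, with equality at depth $D$ or more.

A \emph{path system} consists of one root-to-leaf path in each tree, without the roots. Let $r=\lceil\beta G\rceil$. Let $\D$ be the family of sets contained in the union of a path system and at most $r$ further nodes.

Choose a random set $O$ as follows. In each tree independently, pick a uniform $i\in\{1,\dots,L\}$ and a uniform node of depth $i-1$, and take its $M$ children. The feasible family is $\I_O=\D\cup2^O$. No arc joins two nodes of $O$, so
\begin{equation}\label{eq:lbopt}
\E f(O)\ge GM(1-1/D).
\end{equation}

\emph{Sets in $\D$ have small cut value.}
Consider a subset of one path, with indicator $x\in\{0,1\}^L$ indexed by depth. An arc from depth $i$ to depth $j$ is cut to the extent
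\[
x_i(1-x_j)=\tfrac12|x_i-x_j|+\tfrac12(x_i-x_j).
\]
Along the path, a node's out-weight can exceed its in-weight only at the last $D$ depths. The second terms therefore contribute at most $D/2$ in total.

The weight of the arc is $1/\binom D2$ times the number of windows of $D$ consecutive integers that contain both $i$ and $j$. Fewer than $L+D$ windows meet $\{1,\dots,L\}$, and each contains at most $D^2/4$ pairs with $x_i\ne x_j$. The cut value on one path is thus at most
\[
c=\frac{(L+D)D}{4(D-1)}+\frac D2 .
\]
By subadditivity,
\begin{equation}\label{eq:lbdecoy}
\max_{X\in\D}f(X)\le Gc+r .
\end{equation}

\emph{Sets in $\D$ suffice for monotone functions.}
Fix a non-negative monotone submodular function $h$, and let $\mu=\max_{X\in\D}h(X)$. We show that
\begin{equation}\label{eq:lbtail}
\Pr[h(O)>\mu/\alpha]\le e^{-\Omega(G)},
\end{equation}
where the constant does not depend on $h$. If $\mu=0$, then $h$ vanishes, so assume $\mu>0$. Let $X$ consist of $r$ nodes chosen greedily for $h$, and put $h'(Y)=h(X\cup Y)$. Greedy gains do not increase, so every marginal value of $h'$ is at most $h(X)/r\le\mu/r$.

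Let $P$ be a uniformly random path system. Then $h'(P)\le\mu$. For each tree and each depth $i$, consider the $M$ children of the node of the chosen path at depth $i-1$. Let $K$ be the union of these $GL$ groups of siblings, and set
\[
\Sigma=\E\sum_{u\in K}h'(u\mid P).
\]
Reveal $P$ one node at a time, from the top of each tree. Each new node is uniform in its group. Marginal values with respect to the revealed part are at least those with respect to $P$. Therefore $\Sigma/M\le\E h'(P)\le\mu$.

The set $O$ can be generated from $P$ by taking one uniform group in each tree. Monotonicity and submodularity then give
\[
\E h'(O)\le\E h'(P)+\frac\Sigma L\le\Bigl(1+\frac ML\Bigr)\mu\le\Bigl(\frac1\alpha-\beta\Bigr)\mu .
\]
The parts of $O$ in different trees are independent, and changing one part changes $h'(O)$ by at most $M\mu/r$. By McDiarmid's inequality~\cite{McD},
\[
\Pr[h'(O)>\mu/\alpha]\le\exp\Bigl(-\frac{2\beta^2r^2}{GM^2}\Bigr).
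\]
Since $h\le h'$, this proves~\eqref{eq:lbtail}.

\emph{The algorithm learns nothing about $O$.}
Define the oracle for $\I_O$ as follows. On input $h$, it returns a canonical maximizer of $h$ over $\D$ if $h(O)\le\mu/\alpha$, and it returns $O$ otherwise. This is a valid monotone $\alpha$-oracle.

Fix the random bits of the algorithm, and run it with all queries answered according to $\D$. This determines polynomially many queries and an output, none of which depends on $O$. A fixed set outside $\D$ has more than $r$ nodes. To lie in $O$, it must meet more than $r/M$ trees, so it lies in $O$ with probability at most $L^{-r/M}=e^{-\Omega(G)}$.

Combine this with~\eqref{eq:lbtail} and a union bound. With probability $1-e^{-\Omega(G)}$, the run on $\I_O$ is identical to the run on $\D$, and its output is feasible only if it belongs to $\D$. Since $f\le n$, equations~\eqref{eq:lbopt} and~\eqref{eq:lbdecoy} bound the ratio of the algorithm by
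\[
\frac{c+\beta}{M(1-1/D)}+o(1)
\qquad\text{as }G\to\infty .
\]
As $D\to\infty$, we have $c/L\to1/4$ and $M/L\to1/\alpha-1-\beta$. Letting $\beta\to0$ gives $\alpha/(4(1-\alpha))$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We raised the approximation ratio for non-monotone submodular maximization over two matroids, and over matchings, from $1/4$ to $3/8$ with a deterministic algorithm. The argument uses the constraint only through the local-search inequality~\eqref{eq:search}. Theorem~\ref{thm:general} therefore applies to any down-closed family for which that inequality can be established. When only a monotone approximation ratio is available, a loss of a factor $4$ always suffices and is asymptotically necessary.

We have not determined the optimal ratio for two matroids. It lies between $3/8$ and the single-matroid bound $0.4705$ of~\cite{AL}. Our weights depend only on how often an element is selected, and letting them depend on its marginal value is a natural next step. The best black-box ratio for a fixed $\alpha$ also remains open.

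\end{document}
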